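# Fukaya categories from Chekanov–Eliashberg algebras, by lifting discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwagaki, Petr and Shende recover the Fukaya category of an immersed Lagrangian, over the Novikov ring, from the Chekanov–Eliashberg algebras of its lifts to a prequantization bundle. We give a short proof, taking virtual fundamental chains as given, as they do. For the circle-invariant contact form the two theories have the same moduli spaces, and a module is the same thing as a bounding cochain. The comparison functor is therefore a relabelling of generators. We also determine its image, which corrects the original statement on objects.

## 1. Introduction

Let $\pi:(V,\alpha^\circ)\to(B,\omega)$ be a prequantization bundle over a closed symplectic manifold. Thus $d\alpha^\circ=\pi^*\omega$, and the Reeb flow $\varphi^t$ is the circle action, of period 1. Let $\Lambda\subset V$ be a closed Legendrian. We make the assumptions of [KPS]:

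- **(H1)** $c_1(B)=\tau[\omega]$ with $\tau>0$, and the minimal Chern number is not 1.
- **(H2)** The multiple points of $\pi|_\Lambda$ are transverse double points.
- **(H3)** The lengths of the Reeb chords of $\Lambda$ lie in $\mathbb Z\cup(\mathbb R\setminus\mathbb Q)$.

By (H3), the sheets of $\Lambda_n=\bigcup_{a\in\frac1n\mathbb Z/\mathbb Z}\varphi^a\Lambda$ are disjoint. Let $\mathcal A_n$ be the Chekanov–Eliashberg algebra of $\Lambda_n$ with loop space coefficients, and put

$$\mathcal R=\mathrm{Nov}\,\widehat\otimes_{\mathbb Z[\mathbb R_{\ge0}]}\ \overline{\big(\varinjlim \mathrm{Mod}^{fd}(\mathcal A_n)\big)[\vec{\mathbb Q}/\mathbb Z]}.$$

The operations in this formula are recalled in §5. The tensor product means completion, as in [KPS, §6].

Let $\mathrm{Fuk}$ be the Fukaya category of $\pi|_\Lambda$ over the Novikov ring $\mathrm{Nov}$. Its objects are pairs $(M,b)$ of a finite derived local system on $\Lambda$ and a bounding cochain.

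For a component $S$ of $\Lambda\times_B\Lambda$, define $\ell(S)\in\mathbb R/\mathbb Z$ by $\varphi^{\ell(S)}p=q$ for $(p,q)\in S$. Call $(M,b)$ *homogeneous* if there is a finite decomposition $M=\bigoplus_{a\in\mathbb Q/\mathbb Z}M_a$ such that each term $T^cf$ of $b$ that lies over $S$ and maps $M_a$ to $M_{a'}$ satisfies
$$c\equiv \ell(S)+a'-a \pmod 1.$$
Let $\mathcal R^{bc}$ be the category of objects of $\mathcal R$ equipped with a bounding cochain.

**Theorem.**

1. *There is a fully faithful $\mathrm{Nov}$-linear $A_\infty$-functor $\mathcal R\to\mathrm{Fuk}$, whose image consists of the homogeneous objects.*
2. *It extends to a fully faithful functor $\mathcal R^{bc}\to \mathrm{Fuk}$, and every object of $\mathrm{Fuk}$ is a direct summand of an object in the image.*

The main comparison result [KPS, Theorem 1.4] is stated as $\mathrm{Fuk}\simeq\mathcal R$. Part 1 is that equivalence, with the class of bounding cochains made explicit. Some restriction is necessary: §7 shows that the equivalence fails if all bounding cochains are allowed. The last step in [KPS, §7.6] exchanges completion with taking bounding cochains, and these do not commute. Part 2 shows that $\mathcal R$ nevertheless determines all of $\mathrm{Fuk}$ up to summands.

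### Previous work

The only earlier proof we know is that of [KPS]. It has four stages.

- It models $\mathrm{Mod}^{fd}(\mathcal A_n)$ by localizing a curved category of parallel copies, using [EL].
- It obtains the $\vec{\mathbb Q}/\mathbb Z$-action from a Rabinowitz–Fukaya category.
- It constructs a bimodule by counting quilts.
- It proves representability, full faithfulness and equivariance by three adiabatic Morse–Bott arguments.

A comparison on homology, for embedded monotone Lagrangians, appears in [BKK].

The ideas used here have the following sources. Lifting of individual discs appears in [ENS], [DR], [BCSW] and the appendix of [KPS]. Computing with the invariant form goes back to [EGH], and Akaho and Joyce [AJ, §13.5] predicted the link with immersed Floer theory. The cobar viewpoint is that of [EL]; see also [JKL] for augmentations as bounding cochains. Part 2 uses the two-sided cone of Lowen and Van den Bergh [LV].

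### What is new

We replace the four stages by two elementary lemmas, one on tensor algebras (§3) and one on the scalar $\bar\partial$-equation (§4). The second lemma also computes the continuation maps. Nondegenerate contact forms are then handled by an ordinary cobordism map (§6), with no adiabatic limit. No result of [KPS] and no duality theorem of [EL] is used. The description of the image, Part 2 and the example in §7 are also new.

### What is assumed

Both sides of the theorem count curves that need not be regular, so the statement presupposes virtual fundamental chains. We take these as given and list the properties we use in §2. None of those properties compares $B$ with $V$.

Such chains are constructed in various settings in [FOOO1, AJ, Fu, EL, BCSW, Is]. We know no single reference with the full generality of the statement in [KPS], and we do not supply one. Our proof, like theirs, is relative to these foundations.

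## 2. The two sides

The ground ring $\Bbbk$ is $\mathbb Z$ or a field. Complexes are free over $\Bbbk$, and are graded modulo an even number for which $\pi|_\Lambda$ is graded. We fix a spin structure on $\Lambda$ and use Koszul signs.

For a closed manifold $K$ with components $K_j$, let $P=\bigoplus_j C_{-*}(\Omega K_j)$. A *local system* is a left dg $P$-module. A dg module is *finite* if its cohomology is finitely generated over $\Bbbk$. The derived dg category of finite modules is denoted $\mathrm{Mod}^{fd}$.

We count two kinds of discs, each with one output puncture and $k\ge0$ input punctures.

- **Polygons in $B$.** Here $K=\Lambda$, and punctures converge to points of $\Lambda\times_B\Lambda$.
- **Discs in $\mathbb R\times V$ with boundary on $\mathbb R\times K$,** for a Legendrian $K$. The output is positive and the inputs are negative. Punctures converge to Reeb chords of length $\ge0$, which may come in Morse–Bott families. A puncture of length zero is a boundary marked point.

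In both cases let $S$ run over the components of the space of possible limits. Each $S$ has source and target maps to $K$.

Let $X_S$ be a semi-free $P$-bimodule modelling chains on the space of triples consisting of a point of $S$, a path from a base point to its source, and a path from its target to a base point. It carries the usual orientation twist and index shift. For an isolated chord, $X_S$ is free on one generator. For local systems $M,N$, the complex
$$h_S(M,N)=\mathrm{Hom}_P(X_S\otimes_PM,N)=\mathrm{Hom}_{P\text{-}P}\big(X_S,\mathrm{Hom}_\Bbbk(M,N)\big)$$
is a shifted cochain complex of $S$ with coefficients in $\mathrm{Hom}(M,N)$.

Write $X=\bigoplus_S X_S=X_0\oplus X_+$, where $X_0$ comes from the diagonal $K$, or from the chords of length zero. Concatenation of paths gives a surjective quasi-isomorphism $e:X_0\to P$ of degree $-1$. We extend $e$ by zero on $X_+$.

The *evaluation data* of a disc are its limits at the punctures and its boundary arcs in $K$. A compactified moduli space defines a map $X\to X^{\otimes_Pk}$: constrain the output to a chain, then record the inputs and the arcs. Here $X^{\otimes_P0}=P$.

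**Foundations.** We use virtual chains for these discs, including the usual variants with cobordisms, parameters and moving boundary conditions. We need the following standard properties.

- **(F1)** Stokes' formula holds, and broken curves give compositions. Choices made on the faces of a moduli space extend over it.
- **(F2)** A moduli space or face contributes zero if its evaluation data factor through a forgetful map that lowers virtual dimension.
- **(F3)** Trivial strips in a trivial cobordism give a quasi-isomorphism $X_S\to X_S$. Constant discs with no inputs give $e$. The element $e$ is a strict unit, as [KPS, §3.1] also requires.

We obtain maps $\Delta_k:X\to X^{\otimes_Pk}$ of degree 1, where $\Delta_1$ includes the internal differential. In $B$, a polygon of area $\lambda$ is weighted by $T^\lambda$. By (F1), the derivation of the tensor algebra $T_P(X)$ given by $d_P$ and the $\Delta_k$ squares to zero in each word length. Strict unitality means
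$$d_Pe+e\Delta_1=0,\qquad (e\otimes1)\Delta_2=-(1\otimes e)\Delta_2=\mathrm{id},\tag{1}$$
and that applying $e$ to any factor of $\Delta_k$ gives zero for $k\ge3$.

Dualizing gives a curved $A_\infty$-category of local systems. Its morphism spaces are
$$h(M,N)=\prod_S h_S(M,N)\ \text{ for }\mathbb R\times V,\qquad h(M,N)=\bigoplus_S h_S(M,N)\,\widehat\otimes\,\mathrm{Nov}\ \text{ for }B.$$
They are graded so that all operations have degree 1. The operations are
$$m_k(f_k,\dots,f_1)=-(-1)^{\sum|f_i|}\,(f_k\cdots f_1)\circ\Delta_k,$$
plus $d\circ f_1$ when $k=1$. The product is composition of values, and the empty product is the action of $P$.

A *bounding cochain* is an element $b\in h(M,M)$ of degree 0 with $\sum_k m_k(b,\dots,b)=0$. In $B$ it must have positive valuation. In $\mathbb R\times V$ it must vanish on $X_0$. Inserting bounding cochains in all positions gives uncurved operations $m_k^b$.

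For polygons in $B$ and finite local systems, this defines $\mathrm{Fuk}$. Its morphism spaces are those of [KPS, §6].

In $\mathbb R\times V$, the maps $\Delta_k$ do not increase total chord length, and $\Delta_0X_0=0$. So
$$\mathcal A_K=T_P(X)/(X_0)=T_P(X_+)$$
is a dg algebra, the *Chekanov–Eliashberg algebra*. For a nondegenerate form this is the definition in [EL]. We compute $\mathcal A_n$ using $\alpha^\circ$, and show in §6 that the forms used in [KPS] give the same result.

## 3. Modules are bounding cochains

A $P$-linear map $g:M\to N$ defines $\hat g=g\circ e\in h(M,N)$. By (1),
$$m_1(\hat g)=\widehat{dg},\qquad m_2(\hat g,f)=(-1)^{|g|}gf,\qquad m_2(f,\hat g)=(-1)^{|f|+|g|+1}fg,\tag{2}$$
and every higher operation with an input $\hat g$ vanishes.

**Lemma 1.** *Let $K\subset V$ be a closed Legendrian. The category of finite local systems on $K$ with bounding cochains is equivalent to $\mathrm{Mod}^{fd}(\mathcal A_K)$.*

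*Proof.* Write $\mathcal A=\mathcal A_K$, and allow infinite local systems for now.

An element $b\in h(M,M)$ of degree 0 that vanishes on $X_0$ is the same as an extension of the $P$-action on $M$ to $T_P(X_+)$. The Maurer–Cartan equation reads $d\circ b=\sum_k b^k\Delta_k$, which says that this action is a chain map. So pairs $(M,b)$ are exactly dg $\mathcal A$-modules. By (2),
$$m_1^b(\hat g)=\widehat{dg}+(-1)^{|g|}(gb_M-b_Ng).\tag{3}$$
Hence $g\mapsto\hat g$ is a strict functor from the dg category of $\mathcal A$-modules, and it is bijective on objects. It remains to show that it inverts quasi-isomorphisms and is quasi-fully faithful on semi-free modules.

*Quasi-isomorphisms.* A quasi-isomorphism $g:N\to N'$ is a homotopy equivalence over $\Bbbk$, because acyclic complexes of free $\Bbbk$-modules split. Filter $X$ by chord length, and then by its semi-free filtration. This gives complete filtrations of $h(M,N)$ and $h(M,N')$. The graded pieces are products of shifted summands of $\mathrm{Hom}_\Bbbk(M,N)$ and $\mathrm{Hom}_\Bbbk(M,N')$, and $g$ induces quasi-isomorphisms between them. So composition with $\hat g$ is a quasi-isomorphism for every $M$, and $\hat g$ is invertible in cohomology.

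*Semi-free modules.* Filter $\mathcal A$ by total length and, for fixed length, by decreasing number of letters. This filtration is well ordered. Its graded pieces are sums of products $X_{S_k}\otimes_P\dots\otimes_PX_{S_1}$ with their internal differentials. So a semi-free $\mathcal A$-module $M$ is also semi-free over $P$.

Let $h_+\subset h(M,N)$ consist of the maps that vanish on $X_0$. By (3) we have subcomplexes
$$\widehat{\mathrm{Hom}_{\mathcal A}(M,N)}\ \subset\ Z:=\widehat{\mathrm{Hom}_P(M,N)}\oplus h_+\ \subset\ h(M,N).$$

The map $e\otimes1:X_0\otimes_PM\to M$ is a quasi-isomorphism of semi-free $P$-modules, hence a homotopy equivalence. Therefore $h(M,N)/Z$ is acyclic.

The quotient of $Z$ by the first subcomplex is the cone of the injection
$$\mathrm{Hom}_P(M,N)/\mathrm{Hom}_{\mathcal A}(M,N)\to h_+,\qquad g\mapsto gb_M-b_Ng.$$
This map is also surjective. Indeed, as a graded module, $M=\mathcal A\otimes_PW=W\oplus(X_+\otimes_PM)$ for some $W$. Given $f\in h_+$, put $g=0$ on $W$. The equation $gb_M=b_Ng+f$ then defines $g$ by induction on word length. So this quotient is acyclic too. ∎

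The functor $g\mapsto\hat g$ commutes with symmetries of the data. It also commutes with extension by zero from a union $K'$ of components of $K$. On modules, this is restriction along the quotient map $\mathcal A_K\to\mathcal A_{K'}$. From now on we use bounding cochains as our model of $\mathrm{Mod}^{fd}$.

## 4. Lifting discs

Fix a compatible almost complex structure $J$ on $B$. Give $\mathbb R_\sigma\times V$ the almost complex structure that lifts $J$ to $\ker\alpha^\circ$ and sends $\partial_\sigma$ to the Reeb field. A map $w=(\sigma,v)$ is holomorphic if and only if $u=\pi v$ is holomorphic and
$$(d\sigma+i\,v^*\alpha^\circ)^{0,1}=0.\tag{4}$$

Let $\Sigma$ be a disc with boundary punctures $z_0,\dots,z_k$. Use strip coordinates $(s,t)$ on its ends, with $s\to+\infty$ at $z_0$ and $s\to-\infty$ at the other punctures.

**Lemma 2.** *Let $u:\Sigma\to B$ be smooth, and let $\nu:\partial\Sigma\to V$ lift $u|_{\partial\Sigma}$. Assume that both converge exponentially on the ends, with their derivatives. Let $p_j$ and $\varphi^{c_j}p_j$, with $c_j\ge0$, be the limits of $\nu$ at $z_j$ along $t=0$ and $t=1$. Then*
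$$D=c_0-\sum_{j\ge1}c_j+\int_{\partial\Sigma}\nu^*\alpha^\circ-\int_\Sigma u^*\omega$$
*is an integer. There is a lift $w=(\sigma,v)$ of $u$ that solves (4), has $v|_{\partial\Sigma}=\nu$, and is exponentially asymptotic to $(c_js+\mathrm{const},\varphi^{c_jt}p_j)$ at each $z_j$, if and only if $D=0$. This lift is unique up to translation in $\sigma$.*

*Proof.* On the far part of each end, extend $\nu$ to a lift $v_0$ asymptotic to $\varphi^{c_jt}p_j$. To do so, interpolate the fibre coordinate linearly in $t$, in a local trivialization.

Now cut off the ends at $|s|=r$. The winding number of $v_0$ around the resulting boundary, relative to any global section of $u^*V$, is $\oint v_0^*\alpha^\circ-\int u^*\omega$. This tends to $D$ as $r\to\infty$. So $D$ is an integer, and a lift with the prescribed boundary values and asymptotics exists exactly when $D=0$.

Suppose $D=0$. Extend $v_0$ over $\Sigma$, and choose $\sigma_0$ equal to $c_js$ on each end. Since $\Sigma$ is simply connected, the lifts with the prescribed boundary values and asymptotics are the maps
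$$(\sigma_0+\mathrm{Re}\,F,\ \varphi^{\mathrm{Im}F}v_0).$$
Here $F:\Sigma\to\mathbb C$ is real on $\partial\Sigma$ and converges exponentially to a real constant on each end. Equation (4) becomes
$$\bar\partial F=-(d\sigma_0+i\,v_0^*\alpha^\circ)^{0,1},$$
and the right side decays exponentially.

With a small exponential weight, $\bar\partial$ is Fredholm on such functions $F$. An element of its kernel is bounded, holomorphic and real on the boundary. By reflection it is a real constant.

An element of its cokernel is a holomorphic 1-form, real on the boundary, with at most simple poles at the punctures. Pairing it with the functions that are constant on the ends shows that its residues vanish. By reflection it gives a holomorphic 1-form on the sphere, so it is zero.

Thus $\bar\partial$ is onto, with kernel $\mathbb R$. ∎

The components of the space of chords of $\Lambda_n$ are indexed by tuples $(S,a,a',c)$. Here $S$ is a component of $\Lambda\times_B\Lambda$, the chord runs from sheet $a$ to sheet $a'$, and its length $c$ satisfies
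$$c\ge0,\qquad c\equiv\ell(S)+a'-a\pmod1.\tag{5}$$
Each such component is a copy of $S$, and we use the bimodule $X_S$ for it.

In a broken curve in $\mathbb R\times V$, we take each component modulo its own translation. We also take sphere components modulo the circle action. This only collapses circles on which the evaluation data are constant, so by (F2) it changes no count.

**Proposition 3.** *Fix components $S_0,\dots,S_k$, an area $\lambda$, and inputs $(S_j,a_{j-1},a_j,c_j)$ for $1\le j\le k$. Projection identifies the following compactified moduli spaces:*

- *discs in $\mathbb R\times V$ with these inputs, and with output over $S_0$ of length $c_0=\lambda+\sum_{j\ge1}c_j$;*
- *polygons in $B$ of area $\lambda$ with corners on $S_0,\dots,S_k$.*

*The identification respects faces, evaluation data and obstruction spaces. If the spaces are nonempty, then*
$$\lambda\equiv\ell(S_0)-\sum_{j\ge1}\ell(S_j)\pmod 1.\tag{6}$$

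*Proof.* The boundary of a polygon comes with a lift to $\Lambda$. Apply $\varphi^{a_j}$ to its $j$-th arc to obtain $\nu$. Then $\nu^*\alpha^\circ=0$. For a smooth polygon, Lemma 2 gives both (6) and the bijection.

For a nodal polygon, Stokes' formula forces the length at each node. It must be the sum of the areas and input lengths lying beyond that node. Lemma 2, applied from the leaves towards the root, shows that at each boundary node this length satisfies (5), and that each disc component lifts uniquely.

To include sphere bubbles, regard $\mathbb R\times V$ as the complement of the zero section in a line bundle. The lengths at interior nodes are positive integers, since $[\omega]$ is integral. A sphere lifts to a meromorphic section with one pole, at the node towards the root, and with zeros at its other nodes, all of the prescribed orders. These orders account for the degree of the bundle, so the section exists and is unique up to $\mathbb C^*$.

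Identify a disc component with the upper half-plane $\mathbb H$, with its output at $\infty$. Multiplying a lift by $(z-\zeta)^q(z-\bar\zeta)^q$ creates an interior puncture of length $q$ at $\zeta$. It preserves the boundary condition and adds $q$ to the output length. This operation is invertible, so disc components with interior nodes also lift uniquely.

Trivial strips and cylinders correspond to unstable constant components, so the stability conditions agree. Projection is thus a continuous bijection. Its source is compact by SFT compactness [BEHWZ], so it is a homeomorphism. It plainly preserves faces and evaluation data.

Finally, none of these lifting arguments requires $u$ to be holomorphic away from the punctures and nodes. They therefore also identify the thickened spaces in which $\bar\partial_Ju$ lies in an obstruction space, which we lift horizontally. The vertical part of the linearized operator is the operator $\bar\partial$ of Lemma 2. It is onto, and its kernel is the translation. So Kuranishi charts, virtual dimensions and orientation lines correspond. ∎

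We may therefore use the virtual chains that define $\mathrm{Fuk}$ for all the $\Lambda_n$ at once. Rotation by $g\in\frac1n\mathbb Z$ then acts by a strict automorphism $\tau_g$, which relabels sheet $a$ as $a+g$.

For $c\in\frac1n\mathbb Z_{\ge0}$, the continuation map $\kappa_c:\mathrm{id}\to\tau_c$ is defined by a moving boundary condition, as in [Se]. Fix a smooth monotone function $\rho:\mathbb R\to[0,c]$, equal to $c$ near $-\infty$ and to $0$ near $+\infty$. The $k$-th component of $\kappa_c$ counts *parametrized* maps $\mathbb H\setminus\{z_1,\dots,z_k\}\to\mathbb R\times V$, modulo translation in $\sigma$. A boundary point $z$ must map to $\mathbb R\times\varphi^{\rho(z)}\Lambda_n$. Inputs and arcs are read in $\Lambda_n$ after applying $\varphi^{-\rho}$.

**Lemma 4.** *The map $\kappa_c$ is the cochain $e$ on the diagonal chords of length $c$. It has no higher components.*

*Proof.* Now $\int\nu^*\alpha^\circ=-c$. By Lemma 2 and the proof of Proposition 3, the maps counted are exactly the parametrized polygons in $B$, with output length $c+\lambda+\sum c_j$.

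Their evaluation data are invariant under the affine group of $\mathbb H$. Forgetting the parametrization lowers dimension, unless the map is constant and $k=0$. By (F2) only those constants contribute, and by (F3) they give $e$. ∎

## 5. Proof of the theorem

### Part 1

In this section $h$ denotes morphisms in the curved Fukaya category of $\pi|_\Lambda$.

A local system on $\Lambda_n$ is a local system on $\Lambda$ with a decomposition $M=\bigoplus_{a\in\frac1n\mathbb Z/\mathbb Z}M_a$. For two of these and $\theta\in\mathbb R/\mathbb Z$, let $h^\theta(M,N)\subset h(M,N)$ consist of the series whose terms $T^cf$, with $f\in h_S(M_a,N_{a'})$, satisfy
$$c\equiv\ell(S)+a'-a+\theta\pmod 1.$$
By (6), the operations $m_k$ add the weights $\theta$.

**The functor.** Send a cochain $f$ on the chord component $(S,a,a',c)$ to $T^cf$. By (5), this identifies the morphism space for $\Lambda_n$ with $h^0(M,N)$. By Proposition 3 it commutes with every $m_k$, because $T^{c_0}=T^\lambda\prod_{j\ge1} T^{c_j}$.

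Lemma 1 now identifies $\varinjlim\mathrm{Mod}^{fd}(\mathcal A_n)$ with the following category. Its objects are the homogeneous objects of $\mathrm{Fuk}$, with chosen decompositions. Its morphism spaces are the $h^0(M,N)$.

**The action.** Rotation does not change the underlying series, and $h^0(M,\tau_gN)=h^g(M,N)$. By Lemma 4, $\kappa_c=T^ce$, so composition with $\kappa_c$ is multiplication by $T^c$. In particular, rotations and continuation maps define strict actions of $\frac1n\vec{\mathbb Z}/\mathbb Z$, compatible in $n$. This reproves [KPS, Theorem 1.3].

The three remaining operations in the definition of $\mathcal R$ change only the morphism spaces.

**The orbit category** $[\vec{\mathbb Q}/\mathbb Z]$ has morphism spaces
$$\bigoplus_{g\in\mathbb Q/\mathbb Z}h^0(M,\tau_gN)=\bigoplus_{g\in\mathbb Q/\mathbb Z}h^g(M,N),$$
on which $\mathbb Q_{\ge0}$ acts by continuation. Its operations are those of $\mathrm{Fuk}$.

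**The overline** has, in real weight $\theta$, the inverse limit of the $h^g$ over rational $g\ge\theta$. The transition maps are $T^{g'-g}:h^g\to h^{g'}$ for $g\le g'$. Multiplying $h^g$ by $T^{-g}$ turns them into inclusions.

The space $T^{-g}h^g$ consists of the Laurent series of weight 0 with exponents $\ge-g$. The intersection of these spaces consists of the series with exponents $\ge-\theta$, which is $T^{-\theta}h^\theta$. So the new morphism space is
$$\bigoplus_{\theta\in\mathbb R/\mathbb Z}h^\theta(M,N)\subset h(M,N).$$
The operations commute with powers of $T$, so they are still those of $\mathrm{Fuk}$.

**The completion.** Every monomial has a weight. Hence the last inclusion is an isomorphism modulo each $T^r$, and the completion of the left side is $h(M,N)$. This proves Part 1. ∎

The same computation without bounding cochains recovers the whole curved Fukaya category. This is the curved form of the theorem in [KPS, §7.5].

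### Part 2

A bounding cochain $\beta$ on an object $(M,b)$ gives the object $(M,b+\beta)$, with the same twisted operations. So Part 1 extends to a fully faithful functor $\mathcal R^{bc}\to\mathrm{Fuk}$. Its image contains every object whose local system admits *some* homogeneous bounding cochain.

Any $(M,b)$ is a summand of $(M,b)\oplus(M,b)[1]$. It therefore suffices to find a homogeneous bounding cochain on $M\oplus M[1]$.

Let $\eta:M[1]\to M$ and $\eta^*:M\to M[1]$ be the tautological maps, of degrees $1$ and $-1$. On the direct sum they satisfy $\eta^2=\eta^{*2}=0$ and $\eta\eta^*+\eta^*\eta=1$. They anticommute with the curvature $m_0$. Choose a rational $\delta>0$ smaller than the valuation of $m_0$, and put
$$b'=T^\delta\hat\eta+T^{-\delta}\eta^*m_0 .$$
This has positive valuation. It is homogeneous if we give $M[1]$ weight $0$ and $M$ weight $\delta$.

Since $m_1(m_0)=0$, we have $m_1(b')=0$. By (2),
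$$m_2(b',b')=-(\eta\eta^*+\eta^*\eta)m_0=-m_0.$$
For $k\ge3$, each term of $m_k(b',\dots,b')$ has an input $\hat\eta$ or a factor $\eta^{*2}$, so it vanishes. Thus $b'$ is a bounding cochain. ∎

## 6. Nondegenerate contact forms

In [KPS, §5], $\mathcal A_n$ is computed with a nondegenerate form $\alpha$ whose contractible orbits $\gamma$ have degree $|\gamma|\ge2$. For the comparison in [KPS, §7], $\alpha$ and its almost complex structure are taken to be circle invariant. The usual invariance argument [EGH] shows that this gives our categories.

**Proposition 5.** *There is a quasi-isomorphism $\Phi:\mathcal A_n(\alpha)\to\mathcal A_n(\alpha^\circ)$. In the circle-invariant case, the induced equivalences commute with rotations, with the inclusions for $m\mid n$, and, up to homotopy, with continuation maps.*

*Proof.* Rescaling a form does not change its algebra. So we may regard $\mathbb R\times V$ as an exact cobordism, with either form at the positive end and the other at the negative end. Count discs with boundary on $\mathbb R\times\Lambda_n$, one positive puncture, and no interior punctures.

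Consider first the faces in which planes break off. Planes asymptotic to a fixed orbit $\gamma$ have virtual dimension $|\gamma|$ in a cobordism. In a symplectization, modulo translation, they have virtual dimension $|\gamma|-1$.

For a contractible $q$-fold fibre of $\alpha^\circ$ we have $|\gamma|=2\tau q-2$. Indeed, spheres of area $q$ through a point of $B$ have virtual dimension $2\tau q-4$, and their lifts form $\mathbb C^*$-orbits. The number $\tau q$ is a positive Chern number, so $|\gamma|\ge2$ by (H1).

For both forms, then, forgetting the planes lowers dimension and preserves the evaluation data. By (F2), these faces contribute nothing.

In each remaining face, a disc breaks off at the positive or the negative end. By (F1), the counts define dg algebra maps $\Phi$ and $\Psi$ in the two directions, each equal to the identity on $P$.

Glue the two cobordisms and deform the result to the trivial cobordism. Planes again contribute nothing. Recording the deformation parameter, (F1) gives a dg algebra map into $\mathcal A_n\otimes C^*([0,1])$. This is a homotopy from $\Psi\Phi$ to the map of the trivial cobordism.

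Use the filtration of $\mathcal A_n$ from Lemma 1. On its graded pieces, the map of the trivial cobordism counts only trivial strips. By (F3) it is a quasi-isomorphism. So $\Psi\Phi$ is a quasi-isomorphism, and likewise $\Phi\Psi$. Hence $\Phi$ is one.

In the invariant case, choose an invariant cobordism. A moduli space with given labels does not depend on $n$, and $\mathbb Q/\mathbb Z$ permutes these spaces freely. Choose chains once for each orbit. Then $\Phi$ commutes strictly with rotations and with the quotient maps $\mathcal A_n\to\mathcal A_m$.

Admitting inputs of length zero expresses restriction along $\Phi$ as an $A_\infty$-functor $\Phi^*$ between the categories of Lemma 1. Now count cobordism discs with the moving boundary condition of Lemma 4. The parametrized component can escape to the positive end, which gives $\kappa_c\Phi^*$, or to the negative end, which gives $\Phi^*\kappa_c$. The other faces give the differential of the count. By (F1), the count is the required homotopy. ∎

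## 7. Why the objects must be restricted

Take $\Bbbk=\mathbb R$ and the $\mathbb Z/2$-grading. Let $B=S^2\times S^2$, with both factors of area 2, and let $L$ be the product of the equators. Each hemisphere has area 1, so $L$ lifts diffeomorphically to a Legendrian $\Lambda$. Hypotheses (H1)–(H3) hold.

For two objects of a $\mathrm{Nov}$-linear category, reduce their morphism complex modulo $T$. Let $r$ be the infimum of the $c\ge0$ such that $T^c$ kills the cohomology of the reduction. For torsion-free morphism complexes, $r$ is preserved by $\mathrm{Nov}$-linear equivalences.

In $\mathcal R$, the number $r$ is always rational. Here $\ell=0$ and all areas are integers, so by Part 1 the differential has exponents in some $\frac1n\mathbb Z$. The reduced complex is then obtained by base change from $\Bbbk[T^{1/n}]/(T)$. Over that ring, $\mathrm{Nov}/T$ is free on the $T^\theta$ with $0\le\theta<1/n$. Hence $r\in\frac1n\mathbb Z$.

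For $\mathrm{Fuk}$, we use the computation for toric Fano fibres in [FOOO2, §4]. Give $L$ a rank one local system with holonomies $\mu_1,\mu_2$, and let $x_1,x_2$ be the standard basis of $H^1(L)$. Every $b=b_1x_1+b_2x_2$ of positive valuation satisfies
$$\sum_k m_k(b,\dots,b)=T\,(y_1+y_1^{-1}+y_2+y_2^{-1})\,e,\qquad y_i=\mu_i\exp(b_i).$$

Take $(\mu_1,\mu_2)=(1,-1)$ and an irrational $\varepsilon\in(0,1)$. Then both $0$ and $T^\varepsilon(x_1+x_2)$ are bounding cochains. Modulo $T$, the complex between them is $H^*(L)\otimes\mathrm{Nov}/T$, with differential $\pm T^\varepsilon(x_1+x_2)\wedge$. Its cohomology is a nonzero sum of copies of $\mathrm{Nov}/T^\varepsilon$, so $r=\varepsilon$.

Thus $\mathrm{Fuk}$, with all bounding cochains allowed, is not $\mathrm{Nov}$-linearly equivalent to $\mathcal R$.
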